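\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Smooth mappings with no critical points]
{Approximation by smooth mappings with no critical points on
arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y\neq\{0\}$ be Banach spaces and let
$p\in\N\cup\{\infty\}$. We prove that every continuous mapping
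$f:X\to Y$ can be approximated, up to any continuous positive error,
by a $C^p$ smooth mapping with everywhere surjective derivative if and
only if $X$ is infinite dimensional, $X$ has $C^p$ partitions of
unity, and $Y$ is a quotient of $X$. No separability, renorming or
basis assumption is made. For $Y=X$ the approximating mappings can be
taken to be local diffeomorphisms. We also characterize the manifolds
modelled on such a space $X$ on which every continuous $Y$-valued
mapping can be approximated by submersions. When $Y$ is finite
dimensional, all paracompact manifolds modelled on $X$ have this
property.
\end{abstract}

\maketitle

\section{Introduction and main results}

A point $x$ is a \emph{critical point} of a differentiable mapping $g$
if the derivative $g'(x)$ is not surjective. By the Morse--Sard
theorem \cite{Sard}, the critical values of a sufficiently smooth
mapping between Euclidean spaces form a null set. In infinite
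dimensions a version of this survives for Fredholm mappings
\cite{Smale}, but it already fails for $C^\infty$ functions on
$\ell_2$ \cite{Kupka}. Following Eells and McAlpin \cite{EM}, one
looks instead for an \emph{approximate Morse--Sard theorem}. Its
strongest form says that every continuous mapping $f:X\to Y$ can be
approximated by $C^p$ smooth mappings with no critical points at all.

Three conditions are plainly necessary for this: $X$ must be infinite
dimensional, continuous functions on $X$ must admit $C^p$
approximations, and some bounded operator must map $X$ onto $Y$. In
this paper we show that they are sufficient.

Let us recall what was known. Azagra and Cepedello Boiso \cite{AC}
settled the case $X=\ell_2$, $Y=\R^m$. H\'ajek and Johanis \cite{HJ1}
treated real-valued functions on separable spaces that contain $c_0$
and have a $C^p$ bump function. Azagra and Jim\'enez-Sevilla
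\cite[Theorem 1.1]{AJ2} treated real-valued functions on separable
spaces with a locally uniformly rotund $C^p$ smooth norm. Together
with the $C^1$-fine approximation theorems of \cite{HJ2}, their result
covers real-valued functions on separable spaces with a Lipschitz
$C^p$ bump function.

Infinite dimensional targets were reached by Azagra, Dobrowolski and
Garc\'{\i}a-Bravo \cite{ADG}, who proved the theorem for $X=c_0$,
$\ell_q$, $L_q$ ($1<q<\infty$) and all their quotients. For $p=1$
their results also apply to separable reflexive spaces (assumed
isomorphic to their squares if $\dim Y=\infty$), and to certain spaces
with an unconditional basis. Nonseparable spaces with a suitable
linear structure, such as $c_0(\Gamma)$ and $\ell_q(\Gamma)$, were
studied by Azagra, Garc\'{\i}a-Bravo and Jim\'enez-Sevilla \cite{AGJ}.
There are also relative versions on $c_0$ and $\ell_q$ \cite{GB}, and
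real analytic versions for some pairs of spaces \cite{Wang}. Each of
these results needs some geometric or linear structure on $X$ beyond
the existence of smooth approximations.

All spaces below are real, and $p\in\N\cup\{\infty\}$. Recall that $X$
has \emph{$C^p$ partitions of unity} if every open cover of $X$ has a
subordinate locally finite partition of unity of class $C^p$. This is
equivalent to the uniform density of the $C^p$ functions among the
continuous real functions on $X$; see \cite[Section VIII.3]{DGZ}. Our
main result is the following.

\begin{thm}\label{main}
Let $X$ be an infinite dimensional Banach space with $C^p$ partitions
of unity, let $U\subset X$ be open, and let $T$ be a bounded linear
operator from $X$ onto a Banach space $Y$. Then, for all continuous
mappings $f:U\to Y$ and $\varepsilon:U\to(0,\infty)$, there is a $C^p$
local diffeomorphism $G:U\to X$ such that
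\[
\|f(x)-T(G(x))\|\le\varepsilon(x)\qquad\text{for all }x\in U.
\]
In particular, $g=T\circ G$ is a $C^p$ smooth
$\varepsilon$-approximation of $f$ with no critical points.
\end{thm}

Taking $Y=X$ and $T=I$, the identity, we see that \emph{every
continuous mapping $U\to X$ can be approximated by $C^p$ local
diffeomorphisms}. These cannot in general be chosen injective (Remark
\ref{notinjective}).

The proof has three ingredients: \emph{i)} two explicit flows with
short orbits, which carry the whole space into two sets that can be
smoothly separated; \emph{ii)} a cover whose members are ranked so
that each one meets only finitely many members of lower rank; and
\emph{iii)} a partition of unity, built from these, whose derivatives
vanish on prescribed finite dimensional subspaces (Proposition
\ref{key}). The flows in \emph{i)} are a variation on the twisted
tubes of \cite{AJ1}, which descend from Bessaga's work \cite{Be}. The
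idea of composing with a diffeomorphism close to the identity comes
from \cite{AC,AJ2,ADG}, and functions that locally depend on finitely
many coordinates were used for this problem in \cite{HJ1}. In contrast
with \cite{AC,AJ2,ADG}, we never have to locate or remove a critical
set.

Theorem \ref{main} gives the announced characterization.

\begin{cor}\label{char}
For Banach spaces $X$ and $Y\ne\{0\}$ the following are equivalent:
\begin{enumerate}
\item $X$ is infinite dimensional, $X$ has $C^p$ partitions of unity,
and $Y$ is isomorphic to a quotient of $X$;
\item for every open $U\subset X$ and all continuous $f:U\to Y$ and
$\varepsilon:U\to(0,\infty)$, there is a $C^p$ mapping $g:U\to Y$ with
no critical points such that $\|f(x)-g(x)\|\le\varepsilon(x)$ on $U$;
\item every continuous mapping $X\to Y$ is a uniform limit of $C^p$
mappings with no critical points.
\end{enumerate}
\end{cor}

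\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$
is trivial. Assume (3). A surjective derivative exhibits $Y$ as a
quotient of $X$. Take $y\in Y$ and $y^*\in Y^*$ with $y^*(y)=1$. Given
a continuous $u:X\to\R$, approximate $u(\cdot)y$ as in (3) and compose
with $y^*$. This shows that $u$ is a uniform limit of $C^p$ functions
with no critical points. Hence $X$ has $C^p$ partitions of unity.
Also, $\dim X=\infty$, since otherwise every continuous function
uniformly close to the norm would attain a minimum.
\end{proof}

A separable, or more generally weakly compactly generated, space has
$C^p$ partitions of unity exactly when it has a $C^p$ bump function
\cite[Section VIII.3]{DGZ}. So for these spaces the characterization
takes a simpler form.

\begin{cor}\label{wcg}
Let $X$ be an infinite dimensional separable, or weakly compactly
generated, Banach space, and let $Y\neq\{0\}$ be a quotient of $X$.
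Then (2) and (3) of Corollary \ref{char} hold if and only if $X$ has a
$C^p$ smooth bump function.
\end{cor}

\begin{ex}
With $p=1$, Theorem \ref{main} applies to every infinite dimensional
space that is reflexive or has a separable dual, and to all its
quotients. This includes hereditarily indecomposable spaces such as
the one in \cite{GM}. It applies to every infinite dimensional
$L_q(\mu)$, $1<q<\infty$, with $p=\infty$ if $q$ is an even integer
and with any integer $p<q$ otherwise. With $p=\infty$ it applies to
Haydon's spaces \cite{Ha1,Ha2} that have $C^\infty$ partitions of
unity but no equivalent $C^1$ smooth norm.
\end{ex}

The method also works on manifolds, which we take to be Hausdorff and
without boundary. An operator is a \emph{split surjection} if it has a
bounded linear right inverse. A \emph{submersion} is a mapping whose
derivative is a split surjection at every point.

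\begin{thm}\label{manifold}
Let $X$ be as in Theorem \ref{main}, let $M$ be a paracompact $C^p$
manifold modelled on $X$, and let $Y$ be a Banach space. The following
are equivalent:
\begin{enumerate}
\item the bundle $L(TM,Y)$ has a continuous section $\Phi$ such that
every $\Phi(x):T_xM\to Y$ is a split surjection;
\item for all continuous $f:M\to Y$ and $\varepsilon:M\to(0,\infty)$
there is a $C^p$ submersion $g:M\to Y$ with
$\|f(x)-g(x)\|\le\varepsilon(x)$ on $M$.
\end{enumerate}
Condition (1) always holds if $\dim Y<\infty$. If every $\Phi(x)$ is
an isomorphism, then $g$ can be taken to be a local diffeomorphism.
\end{thm}

The existence of a submersion under (1) is an analogue of Phillips'
theorem on open finite dimensional manifolds \cite{Ph}. The theorem
shows in particular that $M$ admits a $C^p$ local diffeomorphism into
$X$ if and only if $TM$ is trivial. For separable parallelizable
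$C^\infty$ manifolds modelled on a $C^\infty$ smooth space with a
basis, Eells and Elworthy \cite{EE} obtained even an open embedding,
though without control on its position.

Finally, we extend the separation results of \cite{AC,AJ2} to all
these manifolds.

\begin{cor}[Nonlinear Hahn--Banach theorem]
Let $C_1,C_2$ be disjoint closed subsets of a manifold $M$ as in
Theorem \ref{manifold}. There is a $C^p$ function $g:M\to\R$ with no
critical points such that $g<0$ on $C_1$ and $g>0$ on $C_2$. In
particular, every closed subset of $M$ has a base of open
neighborhoods whose boundaries are $C^p$ submanifolds of codimension
one.
\end{cor}

\begin{proof}
Approximate within $1/2$ a continuous function equal to $-1$ on $C_1$
and to $1$ on $C_2$. The boundary of $\{g<0\}$ is the regular level
set $g^{-1}(0)$. For the last assertion, let $C_2$ be the complement
of a given open neighborhood of $C_1$.
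\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout, $X$ is infinite dimensional and has $C^p$ partitions of
unity. In particular, for any two disjoint closed subsets of $X$ there
is a $C^p$ function $X\to[0,1]$ equal to $0$ on one and to $1$ on the
other. We fix a $C^\infty$ function $\varphi:\R\to[0,1]$ with
\[
\varphi(t)=1\ \text{ if }|t|\le\tfrac12,\qquad
\varphi(t)=0\ \text{ if }|t|\ge1 .
\]

A mapping into a Banach space is \emph{locally finite dimensional}
(l.f.d.) if every point has a neighborhood whose image lies in a
finite dimensional subspace. A mapping on $X$ \emph{depends only on} a
family of functionals if it is invariant under translation by the
vectors in their common kernel. An \emph{open embedding} is a $C^p$
diffeomorphism onto an open subset of $X$.

A $C^p$ vector field $v:X\to X$ is \emph{forward complete} if its
integral curves $t\mapsto\Fl^v_t(x)$ exist for all $t\ge0$. In that
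case $\Fl^v_1$ is an open embedding \cite[Chapter IV]{La}. If moreover
$v$ is l.f.d., then so is $\Fl^v_1-I$. Indeed, the compact arc
$\{\Fl^v_t(x):0\le t\le1\}$ has a neighborhood on which $v$ takes
values in one finite dimensional subspace, and this neighborhood
contains the arcs that start near $x$.

By a \emph{$c_0$-system} we mean a countably infinite biorthogonal
family $(e_i,e_i^*)_{i\in J}$ in $X\times X^*$ such that
$\sup_i\|e_i\|<\infty$ and $(e_i^*(x))_i\in c_0(J)$ for all $x\in X$.
The $e_i^*$ are then uniformly bounded, so
\begin{equation}\label{small}
\begin{gathered}
\text{every point of $X$ has a neighborhood on which}\\
\text{all but finitely many $e_i^*$ are bounded by $1/4$ in absolute
value.}
\end{gathered}
\end{equation}

We begin with five lemmas. The first one is standard.

\begin{lem}\label{system}
The space $X$ has a $c_0$-system. Moreover, given a $c_0$-system
$(e_i,e_i^*)$, a finite dimensional subspace $F\subset X$ and
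$\delta>0$, there is a $c_0$-system $(u_j,u_j^*)$ such that
\[
u_j\in\spn\{e_i\},\qquad \|u_j\|\le\delta,\qquad
u_j^*\in\spn\{e_i^*\},\qquad u_j^*|_F=0 .
\]
\end{lem}

\begin{proof}
By the Josefson--Nissenzweig theorem \cite[Chapter XII]{Di}, there is
a weak$^*$ null sequence $(f_m)$ of norm one functionals on $X$.
Suppose that $(e_j,e_j^*)_{j<n}$ have been chosen, and let
$Px=\sum_{j<n}e_j^*(x)e_j$. Then $\|f_m\circ P\|\to0$. Also, for large
$m$,
\[
\|f_m|_{\ker P}\|=\dist\bigl(f_m,\spn\{e_j^*:j<n\}\bigr)>1/3 .
\]
Otherwise, by compactness, there would be $f\in X^*$ with
$\limsup\|f_m-f\|\le1/3$ along a subsequence. Weak$^*$ lower
semicontinuity of the norm would give $\|f\|\le1/3$, contradicting
$\|f_m\|=1$. Choose such an $m$, larger than those used before, with
$\|f_m\circ P\|\le2^{-n}$. Put $e_n^*=f_m-f_m\circ P$, and pick
$e_n\in\ker P$ with $f_m(e_n)=1$ and $\|e_n\|\le3$. This defines a
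$c_0$-system.

For the second assertion, split the index set into blocks $J_j$ of
cardinality $1+\dim F$. For each $j$, some nontrivial combination
$\sum_{i\in J_j}c_ie_i^*$ vanishes on $F$. Normalize it so that
$\max_{i\in J_j}|c_i|=c_{i(j)}=1$ for some $i(j)\in J_j$. For a fixed
small $t>0$, take $u_j=te_{i(j)}$ and
$u_j^*=t^{-1}\sum_{i\in J_j}c_ie_i^*$.
\end{proof}

The next lemma is the source of all the infinite dimensional behavior
in the proof. It provides a flow with short orbits that empties a
neighborhood of the origin.

\begin{lem}\label{tube}
Let $(e_i,e_i^*)_{i\ge0}$ be a $c_0$-system with $\|e_i\|\le\delta$.
There is a forward complete, l.f.d., $C^\infty$ vector field $w$ on
$X$, depending only on the $e_i^*$, such that for all $x\in X$ and
$t\in[0,1]$,
\[
\Fl^w_t(x)-x\in\spn\{e_i\},\qquad \|\Fl^w_t(x)-x\|\le10\delta,\qquad
\sup_{i\ge 0}|e_i^*(\Fl^w_1(x))|>\tfrac12 .
\]
\end{lem}

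\begin{proof}
For $a<1$ put
\[
s(a)=\frac{2a-1}{1-a},\qquad
\gamma(a)=2\sum_{n\ge1}\varphi(s(a)-n)\,e_n .
\]
The sum is locally finite and has at most two nonzero terms. Thus
$\gamma$ is $C^\infty$ and $\|\gamma\|\le4\delta$. Note that
$\gamma(a)=0$ for $a\le1/2$, and that $s(a)\to\infty$ as $a\to1$. If
$a=e_0^*(x)<1$, define
\[
\chi(x)=\prod_{n\ge1}\varphi\bigl(e_n^*(x-\gamma(a))\bigr),\qquad
w(x)=-2\chi(x)\bigl(e_0+\gamma'(a)\bigr).
\]
If $e_0^*(x)\ge1$, put $w(x)=0$.

By \eqref{small}, the product is locally finite, so $w$ is $C^\infty$
and l.f.d.\ on $\{e_0^*<1\}$. Let $e_0^*(x)=1$. There are $n_0\ge1$
and a neighborhood of $x$ on which $|e_n^*|\le1/4$ for all $n\ge n_0$.
If $z$ is close enough to $x$ and $a=e_0^*(z)<1$, then $s(a)\ge n_0$,
so $|s(a)-n|\le1/2$ for some $n\ge n_0$. For this $n$ we have
$e_n^*(z-\gamma(a))\le1/4-2$, whence $\chi(z)=0$. Therefore $w$
vanishes near $x$, and $w$ is $C^\infty$ and l.f.d.\ on all of $X$.

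Points with $e_0^*(x)\ge1$ are fixed by the flow and satisfy the
conclusion. If $a=e_0^*(x)<1$, then for all $t\ge0$
\[
\Fl_t^w(x)=x+(a_t-a)e_0+\gamma(a_t)-\gamma(a),\qquad
\text{where } a_t=a-2t\chi(x),
\]
because $\chi$ is constant along the curve on the right. This gives
forward completeness and the first two assertions. Suppose that
$z=\Fl^w_1(x)$ satisfies $|e_i^*(z)|\le1/2$ for all $i\geq 0$. Then
$a_1=e_0^*(z)\le1/2$, so $\gamma(a_1)=0$ and $\chi(x)=\chi(z)=1$. But
then $a_1=a-2<-1$, a contradiction.
\end{proof}

\begin{lem}\label{twoflows}
Let $(e_i,e_i^*)$ be a $c_0$-system with $\|e_i\|\le\delta$. There are
a $C^\infty$ function $\Theta:X\to[0,1]$ depending only on the
$e_i^*$, and two forward complete, l.f.d., $C^\infty$ vector fields
$v_0,v_1$, such that for $j=0,1$, $x\in X$ and $t\in[0,1]$,
\[
\Fl^{v_j}_t(x)-x\in\spn\{e_i\},\qquad
\|\Fl^{v_j}_t(x)-x\|\le20\delta,\qquad \Theta(\Fl_1^{v_j}(x))=j .
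\]
\end{lem}

\begin{proof}
Split the index set into infinite sets $J_{j,n}$, where $j\in\{0,1\}$
and $n\ge1$. Let $w_{j,n}$ be the field that Lemma \ref{tube}
associates with the subsystem indexed by $J_{j,n}$. Put
\[
q_{j,n}(x)=1-\prod_{i\in J_{j,n}}\varphi(2e_i^*(x)),\qquad
\nu_j=\sum_{n\ge1}n\,q_{j,n}.
\]
By \eqref{small}, the products and the sums are locally finite. So
$\nu_0$ and $\nu_1$ are nonnegative $C^\infty$ functions. Define
\[
v_j(x)=\sum_{n\ge1}b_{j,n}(x)\,w_{j,n}(x),\qquad
b_{j,n}(x)=\varphi\bigl(\nu_{1-j}(x)+2-n\bigr).
\]
This sum is locally finite, and at each point at most two of the
$b_{j,n}$ are nonzero. Translations by vectors of one subsystem do not
change the functionals of any other. Hence $\nu_{1-j}$ is constant
along the curve
\[
t\mapsto x+\sum_{n\ge1}\bigl(\Fl^{w_{j,n}}_{t\,b_{j,n}(x)}(x)-x\bigr),
\qquad t\ge 0,
\]
and this is the integral curve of $v_j$ from $x$. The first two
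assertions follow.

Let $z=\Fl^{v_j}_1(x)$, and choose $n$ with
$|\nu_{1-j}(x)+2-n|\le1/2$. Then $b_{j,n}(x)=1$, so Lemma \ref{tube}
gives $|e_i^*(z)|>1/2$ for some $i\in J_{j,n}$. Thus $q_{j,n}(z)=1$
and
\[
\nu_j(z)\ge n\ge\nu_{1-j}(x)+\tfrac32=\nu_{1-j}(z)+\tfrac32 .
\]
It suffices to take $\Theta=\lambda\circ(\nu_1-\nu_0)$, where
$\lambda:\R\to[0,1]$ is $C^\infty$, equal to $0$ on $(-\infty,-1]$ and
to $1$ on $[1,\infty)$.
\end{proof}

We now localize these flows. Multiplying a vector field by a cutoff
function only slows down its orbits, so no estimate on the derivative
of the cutoff is needed.

\begin{lem}\label{switch}
Let $(e_i,e_i^*)$ be a $c_0$-system, $F\subset X$ a finite dimensional
subspace, $K\subset X$ a nonempty set, and $0<\eta\le r$. Write
$d(x)=\dist(x,K)$. There are a $C^\infty$ function $\Theta:X\to[0,1]$
and an open embedding $H:X\to X$ such that:
\begin{enumerate}
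\item $\Theta$ depends only on the $e_i^*$ and is invariant under
translation by vectors of $F$;
\item $H-I$ is l.f.d., takes values in $\spn\{e_i\}$, is bounded in
norm by $\eta$, and vanishes on $\{d\ge10r\}$;
\item $\Theta(H(x))=1$ if $d(x)\le r$, and $\Theta(H(x))=0$ if
$5r\le d(x)\le8r$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the system $(u_j,u_j^*)$ of Lemma \ref{system} with
$\delta=\eta/20$, and apply Lemma \ref{twoflows} to it. This gives
$\Theta$, $v_0$, $v_1$, and (1) holds. Choose $C^p$ functions
$\chi_0,\chi_1:X\to[0,1]$ with
\begin{align*}
\chi_1&=1\ \text{ on }\{d\le2r\}, &
\chi_1&=0\ \text{ on }\{d\ge3r\},\\
\chi_0&=1\ \text{ on }\{4r\le d\le9r\}, &
\chi_0&=0\ \text{ on }\{d\le3r\}\cup\{d\ge10r\}.
\end{align*}
Let $v=\chi_0v_0+\chi_1v_1$. Points where both $\chi_j$ vanish are
zeros of $v$. If $\chi_j(x)>0$, solve the scalar equation
\[
\sigma'(t)=\chi_j\bigl(\Fl^{v_j}_{\sigma(t)}(x)\bigr),\qquad
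\sigma(0)=0.
\]
The solution exists for all $t\ge0$, and $0\le\sigma(t)\le t$. By
uniqueness it never reaches a zero of the right-hand side. So
$\chi_j>0$, and hence $\chi_{1-j}=0$, along the curve
$t\mapsto\Fl^{v_j}_{\sigma(t)}(x)$. This curve is therefore the
integral curve of $v$ from $x$. Thus $v$ is forward complete, and
$H=\Fl_1^v$ satisfies (2).

If $\chi_j=1$ on the closed ball of center $x$ and radius $\eta$, then
$\sigma(t)=t$ on $[0,1]$, so $\Theta(H(x))=j$. Since $\eta\le r$, this
proves (3).
\end{proof}

The last lemma is a quantitative form of a familiar construction: the
cover obtained from the barycentric subdivision of a nerve (compare
\cite[Section 2]{Pa}).

\begin{lem}\label{cover}
Let $\mathcal W$ be an open cover of an open set $U\subset X$ by
subsets of $U$. There are nonempty sets $K_\alpha$ covering $U$,
numbers $r_\alpha>0$ and ranks $c(\alpha)\in\N$ such that the sets
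\[
W_\alpha=\{x\in X:\dist(x,K_\alpha)<11r_\alpha\}
\]
refine $\mathcal W$, form a locally finite family in $U$, and have the
following property: each $W_\alpha$ meets no other $W_\beta$ with
$c(\beta)=c(\alpha)$, and only finitely many $W_\beta$ with
$c(\beta)<c(\alpha)$.
\end{lem}

\begin{proof}
Let $(O_i)$ be an open refinement of $\mathcal W$ that covers $U$ and
is locally finite in $U$. Put $u_i(x)=\min\{1,\dist(x,X\setminus
O_i)\}$ and $u=\sup_iu_i$. These functions are $1$-Lipschitz, and
$u>0$ exactly on $U$. For a finite nonempty set $\sigma$ of indices,
the function
\[
\Delta_\sigma=\min_{i\in\sigma}u_i-\sup_{i\notin\sigma}u_i
\qquad(\sup\emptyset=0)
\]
is $2$-Lipschitz. For $\alpha=(\sigma,j)$, with $j\ge0$ an integer,
put
\begin{gather*}
K_\alpha=\{x:\ 2^{-j-1}<u(x)\le2^{-j},\ \
\Delta_\sigma(x)\ge2^{-j-1-|\sigma|}\},\\
r_\alpha=2^{-j-|\sigma|}/100,\qquad
c(\alpha)=3|\sigma|+(j\bmod 3),
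\end{gather*}
and discard the empty $K_\alpha$.

Given $x\in U$, choose $j$ with $2^{-j-1}<u(x)\le2^{-j}$. List the
finitely many positive values $u_i(x)$ in nonincreasing order, and let
$\sigma_n$ consist of the first $n$ indices. Then
$\sum_n\Delta_{\sigma_n}(x)=u(x)>2^{-j-1}$. So
$\Delta_{\sigma_n}(x)\ge2^{-j-1-n}$ for some $n$, and the $K_\alpha$
cover $U$.

By the Lipschitz bounds, on $W_{(\sigma,j)}$ we have
\[
\Delta_\sigma>0\qquad\text{and}\qquad 2^{-j-2}<u<2^{-j+1}.
\]
Hence $W_{(\sigma,j)}\subset\bigcap_{i\in\sigma}O_i$, and the family
is locally finite in $U$. Suppose that $W_{(\sigma,j)}$ meets
$W_{(\tau,l)}$. Then $|j-l|\le2$. Moreover, one of $\sigma,\tau$
contains the other, since $i\in\sigma\setminus\tau$ and
$i'\in\tau\setminus\sigma$ would give $u_i>u_{i'}>u_i$ at a common
point. So equal ranks force $(\tau,l)=(\sigma,j)$, while
$c(\tau,l)<c(\sigma,j)$ forces $\tau\subset\sigma$ and leaves finitely
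many possibilities.
\end{proof}

\medskip

The strategy is now as follows. We look for $G$ of the form
$x+\sum_\alpha\theta_\alpha(x)y_\alpha$, where $(\theta_\alpha)$ is a
fine partition of unity. If the derivatives of the $\theta_\alpha$
vanished on the nearby vectors $y_\beta$, the derivative of this
mapping would be the identity plus an operator of square zero. We
obtain such a partition of unity on the image of an open embedding
close to the identity. The sets $D$ and $O$ in the next statement will
be needed only in Section 3.

\begin{prop}\label{key}
Let $U\subset X$ be open, let $\mathcal V$ be a cover of $U$ by open
subsets, and for each $V\in\mathcal V$ let $E_V$ be a finite
dimensional subspace of $X$. Let $D\subset O\subset U$, with $D$
closed in $U$ and $O$ open. Then there are an open embedding
$h:U\to U$ with $h-I$ l.f.d., points $x_\alpha\in U$, and a locally
finite family of nonnegative $C^p$ functions $\theta_\alpha$ on $h(U)$
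with $\theta:=\sum_\alpha\theta_\alpha\le1$, such that:
\begin{enumerate}
\item[(a)] $\theta\circ h=1$ on $D$, while $h=I$ and $\theta\circ h=0$
on a neighborhood of $U\setminus O$ in $U$;
\item[(b)] for every $x\in U$ there is $V\in\mathcal V$ containing $x$
and $h(x)$ such that, for each $\alpha$, either $\theta_\alpha$
vanishes near $h(x)$, or
\[
x_\alpha\in V\quad\text{and}\quad\theta_\alpha'(h(x))|_{E_V}=0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Every open cover of a metric space has an open star refinement
\cite[Section 5.1]{En}. Take one for the cover formed by the sets
$V\cap O$ and $V\setminus D$, $V\in\mathcal V$, and apply Lemma
\ref{cover} to it. Keep only the indices $\alpha$ with
$K_\alpha\cap D\ne\emptyset$. Then the $K_\alpha$ cover $D$, and the
$W_\alpha$ lie in $O$. For each $\beta$ there is
$V(\beta)\in\mathcal V$ containing every $W_\alpha$ that meets
$W_\beta$. Pick $x_\alpha\in K_\alpha$ and write
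$d_\alpha=\dist(\cdot,K_\alpha)$.

By Lemma \ref{cover}, the space
\[
F_\alpha=\sum\{E_{V(\beta)}:\ W_\beta\cap W_\alpha\ne\emptyset,\
c(\beta)\le c(\alpha)\}
\]
is finite dimensional. For the same reason we can choose, by induction
on the rank, numbers $0<\eta_\alpha\le r_\alpha$ such that
\begin{equation}\label{eta}
\eta_\beta\le\eta_\alpha/2\qquad\text{whenever }
W_\alpha\cap W_\beta\neq\emptyset\text{ and }c(\beta)>c(\alpha).
\end{equation}
Split a $c_0$-system into infinitely many disjoint infinite subsystems
$\mathcal S_1,\mathcal S_2,\dots$. Apply Lemma \ref{switch} to
$\mathcal S_{c(\alpha)}$, $F_\alpha$, $K_\alpha$, $\eta_\alpha$ and
$r_\alpha$, obtaining $\Theta_\alpha$ and $H_\alpha$. The embedding
$H_\alpha$ maps $W_\alpha$ into itself and is the identity off the
closed set $\{d_\alpha\le10r_\alpha\}\subset W_\alpha$.

Define $h_n:U\to U$ to be $H_\alpha$ on each $W_\alpha$ of rank $n$,
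and the identity elsewhere. These $W_\alpha$ are disjoint and form a
locally finite family, so $h_n$ is an open embedding and $h_n-I$ is
l.f.d. Every point of $U$ has a neighborhood on which $h_n=I$ for all
$n$ larger than some $N$. On that neighborhood we put
\[
h=h_1\circ h_2\circ\dots\circ h_N ,
\]
so that the higher ranks act first. This does not depend on the choice
of $N$. It defines a local diffeomorphism $h:U\to U$ with $h-I$ l.f.d.
The mapping $h$ is injective, since one $N$ can be used for any two
given points.

For $x\in U$ let $x^n=h_{n+1}\circ h_{n+2}\circ\cdots(x)$. Thus
$x^n=x$ for large $n$, $x^{n-1}=h_n(x^n)$, and $x^0=h(x)$.

\begin{fact}\label{drift}
For every $n\ge0$:
\begin{enumerate}
\item either $x^n=x$, or there is $\beta$ with $c(\beta)>n$,
$x,x^n\in W_\beta$ and $\|x^n-x\|\le2\eta_\beta$;
\item if $c(\alpha)=n$ and $W_\alpha$ contains $x$ or $x^n$, then
$\|x^n-x\|\le\eta_\alpha$.
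\end{enumerate}
\end{fact}

\noindent\emph{Proof.} For each $n$, (2) follows from (1) and
\eqref{eta}. We prove (1) by downward induction; it is trivial for
large $n$. Assume it for some $n\ge1$. If $x^{n-1}=x^n$, it holds for
$n-1$. Otherwise $x^{n-1}=H_\alpha(x^n)$ for some $\alpha$ of rank $n$
with $d_\alpha(x^n)<10r_\alpha$. By (2) and Lemma \ref{switch}(2),
both $x$ and $x^{n-1}$ are within $\eta_\alpha\le r_\alpha$ of $x^n$.
So they lie in $W_\alpha$, and $\|x^{n-1}-x\|\le2\eta_\alpha$. $\Box$

\begin{fact}\label{read}
We have $\Theta_\alpha(h(x))=1$ if $x\in K_\alpha$, and
$\Theta_\alpha(h(x))=0$ if $6r_\alpha\le d_\alpha(x)\le7r_\alpha$.
\end{fact}

\noindent\emph{Proof.} Let $n=c(\alpha)$. By Fact \ref{drift}(2),
$d_\alpha(x^n)\le r_\alpha$ in the first case, and
$5r_\alpha\le d_\alpha(x^n)\le8r_\alpha$ in the second. So
$x^{n-1}=H_\alpha(x^n)$, and $\Theta_\alpha(x^{n-1})$ equals $1$ or
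$0$ respectively. The difference $h(x)-x^{n-1}$ is a combination of
vectors of $\mathcal S_1,\dots,\mathcal S_{n-1}$, so the functionals
of $\mathcal S_n$ vanish on it. Hence
$\Theta_\alpha(h(x))=\Theta_\alpha(x^{n-1})$. $\Box$

\medskip

Define $\psi_\alpha:h(U)\to[0,1]$ by
\[
\psi_\alpha(h(x))=\begin{cases}
\Theta_\alpha(h(x))&\text{if }d_\alpha(x)<7r_\alpha,\\
0&\text{otherwise.}\end{cases}
\]
By Fact \ref{read}, $\psi_\alpha\circ h$ equals $1$ on $K_\alpha$ and
vanishes on $\{d_\alpha>6r_\alpha\}$. So near each point of $h(U)$ the
function $\psi_\alpha$ coincides with $\Theta_\alpha$ or with $0$. In
particular it is $C^p$, and its derivative vanishes on $F_\alpha$
everywhere. The family $(\psi_\alpha)$ is locally finite. Put
\[
\theta_\alpha=\psi_\alpha\prod_{c(\beta)<c(\alpha)}(1-\psi_\beta).
\]
Distinct $\psi_\alpha$ of equal rank have disjoint supports, so
$\theta=1-\prod_\alpha(1-\psi_\alpha)$. Thus $\theta\le 1$, and
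$\theta\circ h=1$ on $D$. The set
$\bigcup_\alpha\{d_\alpha\le10r_\alpha\}$ is closed in $U$ and
contained in $O$, and off this set $h=I$ and $\theta\circ h=0$. This
proves (a). It also proves (b) when $x$ lies in no $W_\alpha$, with
any $V\ni x$.

For any other $x$, let $\beta$ have the least rank among the indices
with $x\in W_\beta$, and take $V=V(\beta)$. Then $V$ contains every
$W_\alpha$ that contains $x$. By Fact \ref{drift}(1) with $n=0$, it
contains $h(x)$. If $x\notin W_\alpha$, then $\psi_\alpha$ and
$\theta_\alpha$ vanish near $h(x)$. If $x\in W_\alpha$, then
$x_\alpha\in V$ and $E_V\subset F_\alpha$. So every
$\psi_\alpha'(h(x))$ vanishes on $E_V$, and by the product rule so
does every $\theta_\alpha'(h(x))$. This proves (b).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By the Bartle--Graves theorem \cite{BG}, $T$ has a continuous, not
necessarily linear, right inverse $S:Y\to X$. Replacing $f$ by
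$S\circ f$ and $\varepsilon$ by $\varepsilon/(1+\|T\|)$, we may assume
that $Y=X$ and $T=I$.

Using a continuous partition of unity, choose a continuous l.f.d.\
mapping $\kappa:U\to X$ with
\[
\|f(x)-x-\kappa(x)\|\le\varepsilon(x)/3\qquad(x\in U).
\]
Let $\mathcal V$ be a cover of $U$ by open sets $V$ such that
$E_V=\spn\kappa(V)$ is finite dimensional and
\[
\|y-x\|\le\varepsilon(x)/3,\qquad
\|\kappa(y)-\kappa(x)\|\le\varepsilon(x)/3\qquad(x,y\in V).
\]
Apply Proposition \ref{key} with $D=O=U$, so that $\theta\equiv1$, and
define the $C^p$ mapping
\[
G(x)=h(x)+\sum_\alpha\theta_\alpha(h(x))\,\kappa(x_\alpha).
\]
Fix $x\in U$ and take $V$ as in (b). Then
\[
\|G(x)-f(x)\|\le\|h(x)-x\|
+\sum_\alpha\theta_\alpha(h(x))\|\kappa(x_\alpha)-\kappa(x)\|
+\frac{\varepsilon(x)}3\le\varepsilon(x).
\]
Moreover, $G'(x)=(I+N)\,h'(x)$, where
\[
Nv=\sum_\alpha\theta_\alpha'(h(x))(v)\,\kappa(x_\alpha).
\]
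By (b), the operator $N$ maps $X$ into $E_V$ and vanishes on $E_V$.
Hence $N^2=0$, and $I+N$ is invertible. So $G'(x)$ is an isomorphism
for every $x$, and $G$ is a $C^p$ local diffeomorphism.
\end{proof}

\begin{rem}\label{notinjective}
On no space $X$ can the local diffeomorphisms of Theorem \ref{main}
always be chosen injective. Let $\Sigma$ be a maximal $1$-separated
subset of $X$. Since $Q=\bigcup_n\frac1n\Sigma$ is dense and has the
same cardinality as $\Sigma$, we can choose distinct points $s_0$ and
$s_{q,n}$ ($q\in Q$, $n\in\N$) in $\Sigma$. As $\Sigma$ is closed and
discrete, there are continuous $f:X\to X$ and
$\varepsilon:X\to(0,\infty)$ with $f(s_{q,n})=q$ and
$\varepsilon(s_{q,n})=1/n$. Any $G$ with $\|G-f\|\le\varepsilon$ maps
$\Sigma\setminus\{s_0\}$ onto a dense set. If $G$ is open, this set
meets the image of the open unit ball centered at $s_0$, so $G$ is not
injective.
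\end{rem}

\section{Proof of Theorem \ref{manifold}}

We work with mappings that differ from a linear one, in suitable
charts, by an l.f.d.\ mapping. This device is borrowed from the theory
of layer structures \cite{EE,ET}. We correct such a mapping one chart
at a time, carrying along a field of surjections that gradually
becomes its derivative.

A field of operators with values in $Y$ will be called l.f.d.\ if,
near each point, their ranges lie in one finite dimensional subspace
of $Y$. Fix an open set $U\subset X$ and $T\in L(X,Y)$. We say that
$(g,\Phi)$ is an \emph{admissible pair} if $g:U\to Y$ is $C^p$,
$\Phi:U\to L(X,Y)$ is continuous, every $\Phi(x)$ is surjective, and
both $g-T$ and $\Phi-g'$ are l.f.d.

\begin{lem}\label{relative}
Let $A$ and $B$ be closed in $U$, let $O$ be open with
$B\subset O\subset U$, and let $\varepsilon:U\to(0,\infty)$ be
continuous. Let $(g,\Phi)$ be an admissible pair with $\Phi=g'$ near
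$A$. Then there is an admissible pair $(\tilde g,\tilde\Phi)$, equal
to $(g,\Phi)$ off $O$, such that $\|\tilde g-g\|\le\varepsilon$ and
$\tilde\Phi=\tilde g'$ near $A\cup B$.
\end{lem}

\begin{proof}
Let $R=\Phi-g'$, and let $Z$ be the closure of $\{R\ne0\}$ in $U$, so
that $Z\cap A=\emptyset$. Let $D\subset O$ be a closed neighborhood of
$B$ in $U$.

For $a\in U$, choose a finite dimensional subspace $Y_a\subset Y$ that
contains $g(z)-Tz$ and the range of $R(z)$ for all $z$ near $a$. Then
it also contains the ranges of $\Phi(z)-T$ and of $\Phi(z)-\Phi(a)$
for $z$ near $a$. Choose a finite dimensional $E_a\subset X$ with
$\Phi(a)(E_a)=Y_a$. Surjectivity of operators $E_a\to Y_a$ is an open
condition, so there is $\rho_a>0$ such that, for $L\in L(X,Y)$,
\begin{equation}\label{onto}
(L-\Phi(a))(X)\subset Y_a\ \text{ and }\ \|L-\Phi(a)\|\le\rho_a
\quad\Longrightarrow\quad L(E_a)=Y_a .
\end{equation}
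Now take an open neighborhood $V_a$ of $a$ on which the above
inclusions hold, which does not meet both $A$ and $Z$, and which is so
small that for all $x,y,z\in V_a$,
\begin{gather}
\|\Phi(z)-\Phi(a)\|+\|R(y)-R(z)\|\le\rho_a,\label{osc1}\\
\|g(z)-g(x)\|+\|R(y)(z-y)\|\le\varepsilon(x).\label{osc2}
\end{gather}
Apply Proposition \ref{key} to the cover $(V_a)$, the spaces $E_a$,
and the sets $D$ and $O$. For $z\in h(U)$ put
\[
G(z)=g(z)+\sum_\alpha\theta_\alpha(z)\,R(x_\alpha)(z-x_\alpha),\qquad
\Psi(z)=G'(z)+(1-\theta(z))R(z),
\]
and define $\tilde g=G\circ h$ and $\tilde\Phi(x)=\Psi(h(x))\,h'(x)$.

By (a), the pair is unchanged off $O$. By (b) and \eqref{osc2},
$\|\tilde g-g\|\le\varepsilon$. Since $G-T$ and $h-I$ are l.f.d., so
is $\tilde g-T$. The field
\[
\tilde\Phi(x)-\tilde g'(x)=\bigl(1-\theta(h(x))\bigr)R(h(x))\,h'(x)
\]
is l.f.d. It vanishes on $D$ and on the open set
$h^{-1}(U\setminus Z)$, which contains $A$ by (b).

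It remains to see that $\Psi(z)$ is surjective for $z=h(x)$. Take
$V_a$ as in (b). We have $\Psi(z)=L+N$, where
\[
L=\Phi(z)+\sum_\alpha\theta_\alpha(z)\bigl(R(x_\alpha)-R(z)\bigr),
\qquad
Nv=\sum_\alpha\theta_\alpha'(z)(v)\,R(x_\alpha)(z-x_\alpha).
\]
By \eqref{onto} and \eqref{osc1}, $L(E_a)=Y_a$. By (b), $N$ vanishes
on $E_a$. So the range of $\Psi(z)$ contains $Y_a$. Finally,
$\Psi(z)-\Phi(a)$ takes values in $Y_a$ and $\Phi(a)$ is surjective,
so $\Psi(z)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
For $(2)\Rightarrow(1)$ take $\Phi=g'$. Assume (1). Being paracompact
and modelled on $X$, the manifold $M$ is metrizable and has $C^p$
partitions of unity. Give its tangent spaces a continuous family of
norms by averaging the norms of the charts with a partition of unity.
Split surjections form an open set of operators. So the distance from
$\Phi(x)$ to the operators that are not split surjections, truncated
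at $1$, is a positive continuous function of $x$. Let $\mathcal C_x$
be the open ball in $L(T_xM,Y)$ with this radius and center $\Phi(x)$.
The $\mathcal C_x$ are convex, they consist of split surjections, and
their union is open in $L(TM,Y)$.

\smallskip
\noindent\emph{The initial pair.} For each $b\in M$, let $f_b$ be
affine in a chart around $b$, with $f_b(b)=f(b)$ and
$f_b'(b)=\Phi(b)$. On a small neighborhood of $b$ we have
$\|f_b-f\|\le\varepsilon/2$ and $f_b'(x)\in\mathcal C_x$. Let
$(\chi_b)$ be a locally finite $C^p$ partition of unity with supports
in these neighborhoods, and put $g_0=\sum_b\chi_bf_b$. Then
$\|g_0-f\|\le\varepsilon/2$. For $a\in M$ let
\[
G_a=g_0-\sum_{b:\ a\in\supp\chi_b}\chi_b\,f_b(a).
\]
The mapping $G_a-g_0$ takes values in a finite dimensional space, and
\[
G_a'(a)=\sum_b\chi_b(a)f_b'(a)\in\mathcal C_a .
\]
Hence $G_a'(x)\in\mathcal C_x$ on an open neighborhood $M_a$ of $a$.
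After shrinking $M_a$, there is a $C^p$ chart on it in which $G_a$ is
the restriction of an operator $T_a\in L(X,Y)$. Indeed, start with any
chart around $a$, let $T_a=G_a'(a)$ have right inverse $S$, and change
coordinates by $x\mapsto x+S(G_a(x)-T_ax)$, whose derivative at $a$ is
$I$.

Glue the fields $G_a'$ by a partition of unity subordinate to $(M_a)$.
This gives a continuous section $\Phi_0$ such that
$\Phi_0(x)\in\mathcal C_x$ and $\Phi_0-g_0'$ is l.f.d.

\smallskip
\noindent\emph{The induction.} By Stone's theorem
\cite[Theorem 4.4.1]{En}, $(M_a)$ has a locally finite open refinement
$(U_i)$ with ranks $c(i)\in\N$ such that distinct sets of equal rank
are disjoint. Choose closed sets $B_i$ covering $M$ and open sets
$O_i$ with $B_i\subset O_i\subset\overline{O_i}\subset U_i$. Let $A_n$
be the closed set $\bigcup_{c(i)\le n}B_i$, with $A_0=\emptyset$. We
construct $C^p$ mappings $g_n$ and continuous fields of surjections
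$\Phi_n$ such that $g_n-g_0$ and $\Phi_n-g_n'$ are l.f.d., and
$\Phi_n=g_n'$ near $A_n$.

Suppose that $(g_{n-1},\Phi_{n-1})$ is given. If $c(i)=n$ and
$U_i\subset M_a$, this pair is admissible on $U_i$ with respect to
$T_a$, in the chart of $M_a$. Apply Lemma \ref{relative} on each such
$U_i$, with the sets $A_{n-1}\cap U_i$, $B_i$, $O_i$ and the error
$2^{-n-1}\varepsilon$. The changes take place in the disjoint, locally
finite family of closed sets $\overline{O_i}\subset U_i$. So they fit
together into a pair $(g_n,\Phi_n)$ with the required properties.

By local finiteness, the sequence $(g_n,\Phi_n)$ is eventually
constant near each point. Its limit $(g,\Phi_\infty)$ has $g$ of class
$C^p$, $\|g-f\|\le\varepsilon$, and $g'=\Phi_\infty$ everywhere. Thus
$L=g'(x)$ is surjective and differs from the split surjection
$\Phi_0(x)$ by an operator of finite rank. If $S$ is a right inverse
of $\Phi_0(x)$, then $LS=I+K$ with $K$ of finite rank. Since $L$ is
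onto, $K=LK_1$ for a finite rank operator $K_1$, and $S-K_1$ is a
right inverse of $L$. So $g$ is a submersion, and (2) holds.

\smallskip
\noindent\emph{The last two assertions.} If every $\Phi(x)$ is an
isomorphism, define $\mathcal C_x$ with isomorphisms in place of split
surjections. Then $g'(x)$ is a surjective Fredholm operator of index
zero, hence an isomorphism.

Finally, let $Y=\R^m$. The surjections $T_xM\to\R^m$ form a locally
trivial bundle over $M$. Its fiber is the open set
$\mathcal F\subset(X^*)^m$ of linearly independent $m$-tuples. By
piecewise linear approximation, a continuous mapping from a sphere
into $\mathcal F$ is homotopic in $\mathcal F$ to one with values in
$E^m$, for some finite dimensional $E\subset X^*$. The latter
contracts linearly, within $\mathcal F$, to any $m$-tuple that is
linearly independent modulo $E$. So all homotopy groups of
$\mathcal F$ vanish. As $\mathcal F$ is open in a Banach space, it is
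contractible \cite{Pa}. A locally trivial bundle with contractible
fiber over a paracompact space has a continuous section \cite{Do}, and
this gives (1).
\end{proof}

\end{document}
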